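\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\cO{\mathcal O}\def\cI{\mathcal I}

\title{Markoff Polynomials over Finite Fields and the Unicity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}. The positive integer solutions of $x^2+y^2+z^2=3xyz$ form a single orbit under the Vieta moves, and the unicity conjecture of Frobenius asserts that a triple of this orbit is determined by its largest entry. In a polynomial ring $k[t]$ there are infinitely many orbits. Yan has recently proved unicity for polynomials in characteristic zero, and has shown that his statement fails in characteristic five.

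We prove that unicity holds in every single orbit in every characteristic $p>5$, and also for $p=5$ if the entries are coprime. In particular this settles the conjecture for each Markoff tree over $\F_q[t]$ in these characteristics. The restriction to one orbit cannot be dropped for any $p\geq 5$.

In fact we obtain more: distinct Markoff polynomials $\pm z$ of an orbit give distinct quadratic fields $k(t,\sqrt{9z^2-4})$, and the corresponding units are multiplicatively independent.

The proof expresses a quotient of two such units as an infinite product over the rational numbers of an interval, and shows that this product is never a $p$-th power.

\section{Introduction}

Our subject is the Markoff equation in polynomials, especially over a finite field. We first recall the situation for integers, which explains the form of our statements.

\subsection{\tt Markoff triples of numbers and of polynomials}
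The solutions of
\begin{equation}\label{E.M}
x^2+y^2+z^2=3xyz
\end{equation}
in any commutative ring are preserved by permutations, by changes of two signs, and by the Vieta involution $z\mapsto 3xy-z$. By an {\it orbit} we mean an orbit of the group generated by these moves. Markoff showed that the nonzero integer solutions form one orbit, that of $(1,1,1)$.

Let now $k$ be a field of characteristic $p\geq 0$. We assume throughout that $p\neq 2,3$; in those characteristics the equation degenerates (see Remark \ref{R.23}). Concei\c c\~ao, Kelly and VanFossen \cite{CKV} carried out Markoff's descent in $k[t]$. If $k$ contains $i=\sqrt{-1}$ there are infinitely many orbits of non-constant solutions, and each contains a triple $(x,y,z)$ such that $(3x,3y,3z)$ is one of
\begin{equation}\label{E.seeds}
\hbox{(I)}\quad (s,\ s+2i,\ 2),\qquad\qquad \hbox{(II)}\quad (s,\ is,\ 0),\qquad s\in k[t]\setminus k .
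\end{equation}
The moves preserve the ideal $(x,y,z)$. So the orbits of type I are exactly those whose triples are coprime, as the positive integer triples are.

We call a solution $(x,y,z)$ {\it proper} if $\deg z>\max(\deg x,\deg y)$. A {\it Markoff polynomial} of an orbit is a non-constant entry of one of its triples.

\subsection{\tt Frobenius and Yan}
In 1913 Frobenius \cite{F} raised the question whether a positive integer solution of \eqref{E.M} is determined, up to order, by its largest entry. This is known for instance when that entry is a prime power; see \cite{LT}, and see \cite{A} for the history. Analogues in which the entries depend on a parameter were proved by McGinn \cite{McG} and by Labb\'e, Lapointe and Steiner \cite{LLS}. For the equation \eqref{E.M} itself, the following was obtained very recently \cite{Y}.

\medskip
\noindent{\bf Yan's theorem.} {\it Let $k$ have characteristic $0$. If $(x,y,z)$ and $(x',y',z)$ are proper solutions in $k[t]$, then $(x',y')=\pm(x,y)$ or $\pm(y,x)$.}
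\medskip

Yan also gives a counterexample in characteristic $5$. His proof recovers the position of a triple in its orbit from the first three coefficients of $z$, viewed as a polynomial in $s$. Modulo $p$ no fixed number of coefficients can do this: they take boundedly many values, while the number of triples of a given degree is unbounded.

\subsection{\tt Results of this paper}
We show that the conjecture, read as for the integers as a statement about one orbit, is nevertheless true in positive characteristic.

\begin{thm}\label{T.uni}
Let $\cO$ be an orbit of non-constant solutions of \eqref{E.M} in $k[t]$, supposed to be of type {\rm I} if $p=5$. If $(x,y,z)$ and $(x',y',z)$ are proper triples of $\cO$, then $(x',y')=\pm(x,y)$ or $\pm(y,x)$.
\end{thm}

There is no assumption relating $p$ to the degrees. The hypothesis of a common orbit is necessary:

\begin{prop}\label{P.fail}
For every prime $p\geq5$ there are proper solutions $(x,y,z)$, $(x',y',z)$ in $\overline{\F}_p[t]$ with $\{\deg x,\deg y\}\neq\{\deg x',\deg y'\}$. For $p=41$ both may be taken coprime.
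\end{prop}

\noindent{\tt Quadratic fields and units}. A Markoff polynomial $z$ gives the discriminant $9z^2-4$, and the unit
$$\epsilon_z=\tfrac12\bigl(3z+\sqrt{9z^2-4}\bigr)$$
of the corresponding real quadratic function field. Theorem \ref{T.uni} amounts to the distinctness of the discriminants coming from different positions in the orbit. We prove that even the fields are distinct. We have not seen this stated in characteristic zero either.

\begin{thm}\label{T.fields}
Let $\cO$ be as in Theorem \ref{T.uni}. If $z\neq\pm z'$ are Markoff polynomials of $\cO$, then $(9z^2-4)(9z'^2-4)$ is not a square in $\bar k[t]$. Moreover the units $\epsilon_z$, one for each pair $\pm z$, are multiplicatively independent modulo $\bar k^*$.
\end{thm}

\begin{rem}
(i) {\tt Counting}. The proof gives the exact number of Markoff polynomials. For $n\geq2$, an orbit as in Theorem \ref{T.uni} has, up to sign, $p\,\varphi(n)$ of them of degree $n\deg s$ in type I (when $p>0$), and $\varphi(n)$ in type II. Here $\varphi$ is Euler's function.

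(ii) {\tt What is not proved}. We do not treat the orbits of type II in characteristic $5$, and we obtain nothing on the conjecture for integers.
\end{rem}

\subsection{\tt Methods and organization of the paper}
In \S\ref{S.far} we recall the usual labelling of the entries of an orbit by rational numbers (see e.g.\ \cite{A}, \cite{B}).

In \S\ref{S.prod} we show that the unit with label $q/d$ is almost a multiplicative function of the vector $(d,q)$, with an explicit jump at each rational slope. This is a non-archimedean version of a known picture for hyperbolic punctured tori. There the jumps are the corners of the norm of McShane and Rivin \cite{MR}, and related infinite products appear in a paper of Hines \cite{H}. We give a short direct proof of what we need.

In \S\ref{S.proof} we deduce that a multiplicative relation between two units would make a certain infinite product a $p$-th power. We exclude this by logarithmic differentiation, which leaves a sum governed by the few simplest fractions of an interval.

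\section{Markoff polynomials and Farey fractions}\label{S.far}

\subsection{\tt Notation and preliminary remarks}
We may assume that $k$ is algebraically closed. Multiplying the unknowns by $3$, we work from now on with
\begin{equation}\label{E.M1}
x^2+y^2+z^2=xyz .
\end{equation}

\subsubsection{\tt The descent} For completeness we recall from \cite{CKV} why every non-constant orbit contains one of the triples \eqref{E.seeds}. Let $\deg x\le\deg y\le \deg z$, with $\deg z>0$.

If $\deg y<\deg z$, then $\deg z=\deg x+\deg y$, so $x$ is not constant. Also $xy-z=(x^2+y^2)/z$ has smaller degree than $z$. So after finitely many moves we have $\deg y=\deg z>0$.

Then $x$ is constant, by \eqref{E.M1}. If $x=0$ we get $y=\pm iz$. Otherwise the two linear factors of $y^2-xyz+z^2=-x^2$ are constants, so they are proportional as forms in $y,z$. Hence $x=\pm2$ and $(y\mp z)^2=-4$. This gives \eqref{E.seeds}, after permuting and changing signs.

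\subsubsection{\tt Fractions} We identify a reduced fraction $\gamma=q/d$, $d>0$, with the vector $(d,q)\in\Z^2$, and we write $d=d_\gamma$. An expression such as $av+bw$ always denotes a sum of vectors. We let $[v,w]$ be the determinant, so that $[v,w]>0$ when $v<w$. Two fractions are {\it neighbours} if $[v,w]=\pm1$. We use freely the following standard facts.

\begin{itemize}
\item The fractions strictly between two neighbours $v,w$ are the $av+bw$ with $a,b\geq1$ coprime.
\item A fraction $\gamma\notin\Z$ has exactly two neighbours $v<\gamma<w$ of smaller denominator, its {\it parents}, and $\gamma=v+w$. Its other neighbours are the $v+m\gamma$ and the $w+m\gamma$, $m\geq1$.
\item Two consecutive terms in the sequence of all fractions of denominator $\le N$ are neighbours, and the sum of their denominators exceeds $N$.
\item An open interval containing at most one integer contains a unique fraction of least denominator, which we call its {\it simplest} fraction.
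\end{itemize}

\subsection{\tt The polynomials $T_\gamma$}\label{SS.T}
Let $s$ be an indeterminate. For each of the two types there is a unique function $T$ from the primitive vectors of $\Z^2$ to $k[s]$ such that
\begin{equation}\label{E.rec}
T(-v)=T(v),\qquad T(v+w)+T(v-w)=T(v)T(w)\quad\hbox{when } [v,w]=\pm1,
\end{equation}
and such that $(T(1,0),T(1,1),T(0,1))$ is the triple \eqref{E.seeds}. Indeed, the Farey triangles are the vertices of a trivalent tree, and \eqref{E.rec} is the Vieta move along an edge. Up to order and signs, the triples of the orbit are obtained by substituting $s=s(t)$ in the triples $(T(v),T(w),T(v+w))$, $[v,w]=\pm1$.

For a fraction $\gamma$ we write $T_\gamma$. For $j\in\Z$ we have $T_j=s+2ij$ in type I and $T_j=i^js$ in type II. Induction over the parents then gives $\deg_sT_\gamma=d_\gamma$.

We have the following symmetries, where $\gamma=q/d$:
\begin{align}
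\hbox{(I)}\qquad& T_{(q+d)/d}(s)=T_\gamma(s+2i), & T_{-q/d}(s)&=(-1)^dT_\gamma(-s),\label{E.symI}\\
\hbox{(II)}\qquad& T_{(q+d)/d}(s)=T_\gamma(is), & T_{-q/d}(s)&=(-1)^qT_\gamma(s).\label{E.symII}
\end{align}
In type II we also have $T_\gamma(-s)=(-1)^dT_\gamma(s)$. Each formula holds because both sides satisfy \eqref{E.rec} and agree at the three initial vectors.

Accordingly we define the set of {\it labels} by
$$\cI=\Q/p\Z\quad\hbox{in type I},\qquad\qquad \cI=\Q\cap[0,1]\quad\hbox{in type II}.$$
Every Markoff polynomial of the orbit is $\pm T_\gamma(s(t))$ for some $\gamma\in\cI$. Since the symmetries carry parents to parents, every proper triple is, up to order and signs, of the form
\begin{equation}\label{E.proper}
(T_v,T_w,T_\gamma)(s(t)),\qquad \gamma\in\cI,\quad d_\gamma\geq2,\quad v,w \hbox{ the parents of }\gamma .
\end{equation}

\section{A product formula for the units}\label{S.prod}

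We work in $K=k((s^{-1}))$, and $O(s^{-n})$ denotes an element of $s^{-n}k[[s^{-1}]]$. For a fraction $\gamma$, let $\lambda_\gamma\in K$ be the root of degree $d_\gamma$ of $\lambda^2-T_\gamma\lambda+1=0$. We put
\begin{equation}\label{E.h}
X_\gamma=\lambda_\gamma^{-2},\qquad h_\gamma=\frac{T_\gamma^2}{T_\gamma^2-4}=\Bigl(\frac{1+X_\gamma}{1-X_\gamma}\Bigr)^2=1+O(s^{-2d_\gamma}).
\end{equation}

Let $w\in\Z^2$ satisfy $[\gamma,w]=\pm1$. By \eqref{E.rec}, the sequence $T(w+n\gamma)$ is a linear recurrence with roots $\lambda_\gamma^{\pm1}$. As $T$ is even, we may write
$$T(w+n\gamma)=\alpha_\gamma(w)\lambda_\gamma^n+\alpha_\gamma(-w)\lambda_\gamma^{-n},\qquad n\in\Z .$$
Clearly $\alpha_\gamma(w+\gamma)=\lambda_\gamma\alpha_\gamma(w)$. For $y=T(w)$ and $z=T(w+\gamma)$, equation \eqref{E.M1} reads $(z-\lambda_\gamma y)(z-\lambda_\gamma^{-1}y)=-T_\gamma^2$. This gives
\begin{equation}\label{E.ab}
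\alpha_\gamma(w)\,\alpha_\gamma(-w)=h_\gamma .
\end{equation}

We define two homomorphisms $\Lambda_\gamma^{\pm}:\Z^2\to K^*$ by
$$\Lambda^\pm_\gamma(\gamma)=\lambda_\gamma,\qquad \Lambda^\pm_\gamma(w)=\alpha_\gamma(w)\quad\hbox{when }[\gamma,w]=\pm1 .$$
Then \eqref{E.ab} says that
\begin{equation}\label{E.jump}
\Lambda_\gamma^+(\xi)=\Lambda_\gamma^-(\xi)\,h_\gamma^{[\gamma,\xi]},\qquad \xi\in\Z^2 .
\end{equation}

\begin{lem}\label{L.near}
Let $v<w$ be neighbours and put $n=d_v+d_w$. Then
$$\alpha_v(w)=\lambda_w(1+O(s^{-2n})),\qquad \alpha_w(v)=\lambda_v(1+O(s^{-2n})).$$
Consequently $\Lambda_w^-(\xi)=\Lambda_v^+(\xi)(1+O(s^{-2n}))$ for all $\xi\in\Z^2$.
\end{lem}

\begin{proof}
The element $\alpha=\alpha_v(w)=(T_{v+w}-\lambda_v^{-1}T_w)/(\lambda_v-\lambda_v^{-1})$ has degree $d_w$. By \eqref{E.ab} we have $\alpha+h_v/\alpha=T_w=\lambda_w+\lambda_w^{-1}$. Hence
$$(\alpha-\lambda_w)\Bigl(1-\frac1{\alpha\lambda_w}\Bigr)=\frac{1-h_v}{\alpha}=O(s^{-2d_v-d_w}).$$
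This proves the first estimate, and the second is symmetric. Together they give the last assertion for the basis $\xi=v,w$, hence for all $\xi$.
\end{proof}

\begin{thm}\label{T.prod}
For fractions $r<r'$ and $\xi\in\Z^2$ we have
$$\Lambda^-_{r'}(\xi)=\Lambda_r^+(\xi)\prod_{r<\gamma<r'}h_\gamma^{[\gamma,\xi]} .$$
\end{thm}

\begin{proof}
The product converges by \eqref{E.h}. Let $N\geq d_r,d_{r'}$, and run through the fractions of denominator $\le N$ from $r$ to $r'$. Apply Lemma \ref{L.near} to each consecutive pair, and \eqref{E.jump} to each intermediate term. This gives the formula up to a factor $1+O(s^{-2N})$. Now let $N\to\infty$.
\end{proof}

\begin{cor}\label{C.lin}
If $v<w$ are neighbours and $\gamma=av+bw$ lies between them, then
$$X_\gamma=X_v^aX_w^b\,(1+O(s^{-2(d_v+d_w)})).$$
\end{cor}

\begin{proof}
Take $r=v$ and $r'=\xi=\gamma$ in the theorem, and use Lemma \ref{L.near}. All the fractions in the product have denominator $\geq d_v+d_w$.
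\end{proof}

\subsection{\tt Some formulae for the $X_\gamma$}
In both types $X_0=s^{-2}+2s^{-4}+5s^{-6}+\cdots$, and $X_\gamma$ is obtained from this series on replacing $s$ by $T_\gamma$.

\medskip
{\bf Type I}. We find
$$X_1/X_0=1-4is^{-1}-12s^{-2}+24is^{-3}+O(s^{-4}).$$
Apply Corollary \ref{C.lin} to the neighbours $0,1$, and translate by \eqref{E.symI}. For every fraction $q/d$ and every $n\geq2$ this gives
\begin{align}
X_{q/d}&=s^{-2d}\bigl(1-4iqs^{-1}+O(s^{-2})\bigr),\label{E.1}\\
X_{1/n}&=s^{-2n}\bigl(1-4is^{-1}+(2n-12)s^{-2}+(24-8n)is^{-3}+O(s^{-4})\bigr).\label{E.2}
\end{align}
Near $1/2$ we use the variable $u=s+i$. Then $T_{1/2}=u^2-1$, and
$$X_0=u^{-2}(1+2iu^{-1}-u^{-2}+4iu^{-3}+O(u^{-4})),\qquad X_{1/2}=u^{-4}(1+2u^{-2}+O(u^{-4})).$$
For $d=2m+1$, the corollary applied to the neighbours $0,1/2$ yields
\begin{equation}\label{E.3}
X_{m/d}=u^{-2d}\bigl(1+2iu^{-1}+(d-2)u^{-2}+2i(d+1)u^{-3}+O(u^{-4})\bigr).
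\end{equation}
By \eqref{E.symI}, reflecting $\gamma$ in $0$ changes $s$ into $-s$ in $X_\gamma$, and reflecting $\gamma$ in $1/2$ changes $u$ into $-u$.

\medskip
{\bf Type II}. Now the $X_\gamma$ are power series in $\eta=s^{-2}$, and reflecting $\gamma$ in $1/2$ changes $\eta$ into $-\eta$. We have $T_{1/2}=is^2$, so $X_{1/2}=-\eta^2(1-2\eta^2+\cdots)$. For $0<q/d\le1/2$ put $a=d-2q$. The corollary applied to the neighbours $0,1/2$ yields
\begin{equation}\label{E.4}
X_{q/d}=(-1)^q\eta^d\bigl(1+2a\eta+(2a^2+4a-d)\eta^2+O(\eta^3)\bigr).
\end{equation}

\section{Proof of main assertions}\label{S.proof}

\subsection{\tt General deductions}\label{SS.gen}
Everything will follow from the next proposition, in which a dash on a series denotes $d/ds$.

\begin{prop}\label{P.key}
Let $I$ be a non-empty open interval with rational endpoints. Suppose either that we are in type {\rm I}, that $p\geq5$ and that $I$ contains at most $(p-1)/2$ integers; or that we are in type {\rm II}, that $p\geq7$ and that $I\subset(0,1)$. Then for every nonzero linear form $\omega:\Z^2\to\F_p$,
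$$\sum_{\gamma\in I}\omega(\gamma)\,\frac{h_\gamma'}{h_\gamma}\neq0 .$$
\end{prop}

We postpone its proof and first draw the following consequence.

\begin{prop}\label{P.indep}
Suppose that we are in type {\rm I} if $p=5$. If $r,r'$ are distinct elements of $\cI$, then $\lambda_r,\lambda_{r'}$ are multiplicatively independent modulo $k^*$.
\end{prop}

\begin{proof}
In type I with $p>0$, the two labels cut the circle $\mathbb R/p\Z$ into two open arcs, one of which contains at most $(p-1)/2$ integers. We lift this arc to an interval. So in all cases, after possibly exchanging the labels, we may represent them by fractions $r<r'$ such that $I=(r,r')$ is as in Proposition \ref{P.key} when $p>0$.

Suppose that there is a relation. The group $K^*/k^*$ is torsion-free, since $k$ is algebraically closed. So, comparing degrees, we get $\lambda_{r'}^m/\lambda_r^{m'}\in k^*$ for coprime positive integers $m,m'$ with $md_{r'}=m'd_r$. Thus, as vectors,
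$$mr'-m'r=\Delta\cdot(0,1)$$
for an integer $\Delta>0$. Put $W=\Lambda_r^+(0,1)$. Theorem \ref{T.prod} with $\xi=mr'$ gives
\begin{equation}\label{E.rel}
W^\Delta\prod_{\gamma\in I}h_\gamma^{m[\gamma,r']}=\lambda_{r'}^m/\lambda_r^{m'}\in k^* .
\end{equation}

By Lemma \ref{L.near}, $\Lambda_0^+(0,1)=(\lambda_1/\lambda_0)(1+O(s^{-4}))$. By Theorem \ref{T.prod} and \eqref{E.jump}, $W$ differs from this by a product of powers of the $h_\gamma$; in type II only $\gamma\in(0,1)$ occur. Therefore, for all the relevant $\gamma$,
\begin{align*}
\hbox{(I)}\qquad W&=1+2is^{-1}+O(s^{-2}), & h_\gamma&=1+O(s^{-2}),\\
\hbox{(II)}\qquad W&=i(1+2s^{-2}+O(s^{-4})), & h_\gamma&=1+O(s^{-4}).
\end{align*}
In both types \eqref{E.rel} forces $\Delta=0$ in $k$. If $p=0$ this is a contradiction.

Let $p>0$. Then $mr'\equiv m'r\pmod p$. As $r$ is primitive and $m,m'$ are coprime, $p$ does not divide $m$. The logarithmic derivative of \eqref{E.rel} now contradicts Proposition \ref{P.key}, for the nonzero form $\omega=m[\,\cdot\,,r']$.
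\end{proof}

\subsection{\tt Proof of Theorems \ref{T.uni} and \ref{T.fields}}
Two proper triples of the orbit with the same $z$ have the form \eqref{E.proper}, with labels $\gamma,\gamma'$ such that $T_\gamma=\pm T_{\gamma'}$. Then $\lambda_\gamma=\pm\lambda_{\gamma'}$, so $\gamma=\gamma'$ in $\cI$ by Proposition \ref{P.indep}. Hence the pairs $(x,y)$ and $(x',y')$ agree up to order and signs. Equation \eqref{E.M1} then gives $xy=x'y'$, so the two signs are equal. This proves Theorem \ref{T.uni}.

For Theorem \ref{T.fields}, embed $K$ in $k((t^{-1}))$ by $s\mapsto s(t)$. The field $L_\gamma=k(t,\lambda_\gamma)$ is quadratic over $k(t)$, since $z^2-4$ is never a square for a non-constant polynomial $z$. The element $\lambda_\gamma$ is a unit of the integral closure of $k[t]$ in $L_\gamma$. There are two places at infinity, so these units have rank at most one modulo $k^*$. By Proposition \ref{P.indep}, the fields $L_\gamma$, $\gamma\in\cI$, are therefore distinct. This is the first assertion.

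Let now $L$ be the compositum of finitely many $L_\gamma$. An automorphism $\sigma$ of $L/k(t)$ sends $\lambda_\gamma$ to $\lambda_\gamma^{\chi_\gamma(\sigma)}$, where $\chi_\gamma$ is the quadratic character of $L_\gamma$. So the $\lambda_\gamma$ are nonzero eigenvectors in $(L^*/k^*)\otimes\Q$ for distinct characters, and hence are linearly independent. \qed

\subsection{\tt Simplest fractions and the proof of Proposition \ref{P.key}}\label{SS.key}
Call a fraction of $I$ {\it active} if $\omega(\gamma)\neq0$. Of two neighbours in $I$ at least one is active, so active fractions exist. Let $d$ be the least of their denominators, and put
$$F=\sum_{\gamma\in I}\omega(\gamma)X_\gamma .$$
By \eqref{E.h} we have $h_\gamma'/h_\gamma=4X_\gamma'/(1-X_\gamma^2)$. So the sum in the proposition equals $4F'+O(s^{-6d-1})$, and it is enough to prove:

\medskip
$(*)$\quad {\it $F$ has a nonzero term $cs^{-j}$ with $p\nmid j$ and $j<6d$.}
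\medskip

\noindent Here we may equally use the expansion in $u=s+i$.

When $I$ contains at most one integer, we let $\gamma_0$ be its simplest fraction, of denominator $d_0$. If $\gamma_0$ is active, it is the only active fraction of denominator $d$.

If $\gamma_0$ is not active, then $\omega$ is a multiple of $[\gamma_0,\cdot\,]$. Let $\gamma_-,\gamma_+$ be the simplest fractions in the two components of $I\setminus\{\gamma_0\}$, with denominators $d_-,d_+$. Each $\gamma_\pm$ is adjacent to $\gamma_0$ among the fractions of denominator $\le d_\pm$. So it is a neighbour of $\gamma_0$, and is active. Moreover $\gamma_-+\gamma_+$ is a multiple of $\gamma_0$, and $d_\pm$ is prime to $d_0$. Hence $d_-=d_+$ implies that $d_0\le2$.

Thus there are three possibilities:
\begin{itemize}
\item[(A)] $I$ contains at least two integers;
\item[(B)] $I$ contains at most one integer, and exactly one active fraction has denominator $d$;
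\item[(C)] $I$ contains at most one integer, $\gamma_0$ is not active, $d_0\le2$ and $d_-=d_+=d$.
\end{itemize}

\subsubsection{\tt Orbits of type I}

{\bf Case A}. Let $I$ contain $N$ integers $j$, where $2\le N\le(p-1)/2$. Write $\omega(1,j)=b+cj$, with $(b,c)\neq(0,0)$. By \eqref{E.1}, the coefficients of $s^{-2}$ and $s^{-3}$ in $F$ are
$$\sum_j(b+cj)\qquad\hbox{and}\qquad -4i\sum_jj(b+cj).$$
The determinant $N\sum j^2-(\sum j)^2=N^2(N^2-1)/12$ is prime to $p$. So the two coefficients do not both vanish, and $(*)$ holds.

\medskip
{\bf Case B}. Let $q/d$ be the active fraction in question. By \eqref{E.1}, $F$ is a nonzero multiple of
$$s^{-2d}-4iqs^{-2d-1}+O(s^{-2d-2}).$$
If $p\nmid d$, we take $j=2d$. If $p\mid d$, then $p\nmid q$ and we take $j=2d+1$.

\medskip
{\bf Case C, $d_0=1$}. By \eqref{E.symI} we may suppose that $\gamma_0=0$, and after scaling that $\omega(n,q)=q$. Then $\gamma_\pm=\pm1/d$ with $d\geq2$, and $I$ contains all the $\pm1/n$ with $n\geq d$. Any other active fraction $q/n$ has $|q|\geq2$ and $|q|/n<1/(d-1)$, so $n\geq2d-1$.

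The pair $\pm1/n$ contributes twice the odd part of \eqref{E.2}. Hence the coefficient of $s^{-2d-1}$ in $F$ is $-8i$, and we are done unless $p\mid2d+1$. Assume this. The pairs $\pm1/d$ and $\pm1/(d+1)$ contribute
$$2i(24-8d)-8i=48i\neq0$$
to the coefficient of $s^{-2d-3}$. For $d\geq3$ nothing else contributes, since $2(2d-1)>2d+3$.

If $d=2$, then $p=5$. Each of the fractions $\pm2/3$ which lies in $I$ adds $-16i$, by \eqref{E.1}. So the coefficient is $48i$, $32i$ or $16i$, which is nonzero. In all cases $(*)$ holds with $j=2d+3$.

\medskip
{\bf Case C, $d_0=2$}. We may suppose that $\gamma_0=1/2$ and $\omega(n,q)=n-2q$. Then $d=2m+1\geq3$, $\gamma_-=m/d$ and $\gamma_+=(m+1)/d$. The interval contains both neighbours of $1/2$ of each odd denominator $\geq d$. Any other active fraction lies between two consecutive neighbours of $1/2$ of denominators $\geq d-2$, so it has denominator $\geq2d-2$.

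By \eqref{E.3}, the pair $\gamma_\pm$ contributes
$$4iu^{-2d-1}+4i(d+1)u^{-2d-3}+O(u^{-2d-4}).$$
The other fractions contribute $O(u^{-2d-2})$, and even $O(u^{-2d-4})$ if $d\geq5$. If $p\nmid2d+1$, we take $j=2d+1$. If $p\mid 2d+1$, then $p\nmid d+1$, and for $d\geq5$ we take $j=2d+3$.

There remains $d=3$, $p=7$. In terms of $u$, formula \eqref{E.1} reads
$$X_{q/n}=u^{-2n}(1+2i(n-2q)u^{-1}+\cdots).$$
So each of the fractions $1/4,3/4$ which lies in $I$ adds $8i$ to the coefficient of $u^{-9}$. That coefficient is then $16i$, $24i$ or $32i$, which is nonzero. This completes the proof in type I.

\subsubsection{\tt Orbits of type II}
Now $p\geq7$, and Case A does not occur. We look for a nonzero term $c\eta^j$ of $F$ with $p\nmid j$ and $d\le j\le d+2$. This suffices for $(*)$, because $d\geq2$. We are free to reflect everything in $1/2$.

\medskip
{\bf Case C}. Here $\gamma_0=1/2$, and the active fractions are as in the last case above, with $d=2m+1$. Each symmetric pair contributes twice the odd part of \eqref{E.4}. The coefficient of $\eta^d$ is $2(-1)^m$, so we may assume that $p\mid d$.

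Then $d\geq7$ and $2d-2>d+2$. So only the pairs of denominators $d$ and $d+2$ contribute to $\eta^{d+2}$. By \eqref{E.4} with $a=1$, its coefficient is
$$2(-1)^m\bigl((6-d)-1\bigr)=10(-1)^m\neq0 .$$

\medskip
{\bf Case B}. Let $\gamma=q/d$ be the active fraction of least denominator, and put $a=d-2q$. If $p\nmid d$ we take $j=d$. So let $p\mid d$; then $d\geq7$ and $p\nmid a$. By \eqref{E.4} and its reflection, we may take $j=d+1$ unless there is an active fraction $\gamma'$ of denominator $d+1$. Assume that there is one.

Let $J=I$ if $\gamma=\gamma_0$, and otherwise let $J$ be the component of $I\setminus\{\gamma_0\}$ containing $\gamma$. Then $\gamma$ is the simplest fraction of $J$, so $J$ lies between the parents of $\gamma$.

\medskip
{\it (a) Suppose that $\gamma'\in J$.} Then one parent of $\gamma$ has denominator $1$, and after a reflection $\gamma=1/d$, $\gamma'=1/(d+1)$. If $\gamma\neq\gamma_0$, then $\gamma_0$ is the other parent $1/(d-1)$. In either event $I\subset(0,1/(d-2))$. So the fractions of $I$ with numerator $\geq2$ have denominator $\geq2d-3>d+2$.

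Hence only $1/d$, $1/(d+1)$ and possibly $1/(d+2)$ matter. After scaling, $\omega$ takes at them the values $1$, $1+\delta$, $1+2\delta$, for some $\delta\in\F_p$. As $d=0$ in $k$, formula \eqref{E.4} gives, up to $O(\eta^{d+3})$,
$$X_{1/d}=-\eta^d(1-4\eta),\qquad X_{1/(d+1)}=-\eta^{d+1}(1-2\eta),\qquad X_{1/(d+2)}=-\eta^{d+2}.$$
The coefficient of $\eta^{d+1}$ in $F$ vanishes only if $\delta=3$. In that case the coefficient of $\eta^{d+2}$ is $1$ if $1/(d+2)\in I$, and $8$ otherwise. So $(*)$ holds.

\medskip
{\it (b) Suppose that $\gamma'\notin J$.} Then $\gamma_0$ is not active, $\{\gamma,\gamma'\}=\{\gamma_-,\gamma_+\}$, and we may take $\omega(\gamma)=1$, $\omega(\gamma')=-1$. Write $\gamma=v+m\gamma_0$ and $\gamma'=w+m'\gamma_0$, where $v,w$ are the parents of $\gamma_0$ in some order and $m,m'\geq1$.

Since $|d_w-d_v|\le d_0-2$, the denominators of $\gamma'$ and $\gamma$ can differ by $1$ only if $m=m'$ and $d_w=d_v+1$. Thus $w-v$ is an integer which is a neighbour of both $v$ and $w$, so it is $0$ or $1$. After a reflection we have $\gamma_0<1/2$, and two configurations remain:
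$$v=\tfrac1n,\quad w=\tfrac1{n+1}\quad(n\geq2),\qquad\hbox{or}\qquad v=0,\quad w=\tfrac12 .$$
In the first, $\gamma'=q/(d+1)$; in the second, $\gamma'=(q+1)/(d+1)$. By \eqref{E.4}, the series $(-1)^q\eta^{-d}(X_\gamma-X_{\gamma'})$ equals respectively
\begin{align*}
&1+(2a-1)\eta+(2a^2+2a-2)\eta^2+O(\eta^3),\\
&1+(2a+1)\eta+(2a^2+6a-2)\eta^2+O(\eta^3).
\end{align*}
If the coefficient of $\eta$ vanishes, then that of $\eta^2$ is $-1/2$ in the first line and $-9/2$ in the second. Both are nonzero.

It remains to check that no other fraction interferes. Any other active fraction lies between the parents of $\gamma$ or between those of $\gamma'$. So its denominator is at least $d+\min(d_0,d-d_0)$. We have $d_0\geq3$, $d\geq7$ and $d-d_0=d_v+(m-1)d_0$. Hence this bound is at least $d+3$, except in the first configuration with $n=2$, $m=1$.

In that exceptional case $\gamma=3/7$ and $a=1$, and the bound is $d+2$. The coefficient of $\eta^{d+1}$ in $F$ is then $\pm(2a-1)\neq0$. This completes the proof of Proposition \ref{P.key}. \qed

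\subsection{\tt Remarks and examples}
The two examples below prove Proposition \ref{P.fail}. We keep the normalization \eqref{E.M1}.

\begin{small}
\begin{example}
In type II the recurrence \eqref{E.rec} gives
$$T_{1/n}=is\,\frac{\lambda_0^n-\lambda_0^{-n}}{\lambda_0-\lambda_0^{-1}} .$$
Let $P>1$ be a power of $p$ with $P\equiv1\pmod4$. Then $T_{1/P}=is(s^2-4)^{(P-1)/2}$. For $s=t^2$ this equals $if^2$, where $f=t(t^4-4)^{(P-1)/4}$. So the proper triples
$$(T_0,\ T_{1/(P-1)},\ T_{1/P})(t^2)\qquad\hbox{and}\qquad(f,\ if,\ if^2)$$
have the same last entry. Their degrees are $(2,2P-2,2P)$ and $(P,P,2P)$.
\end{example}

\begin{example}
In type I, with $s=iv$, we have $T_{1/3}=-i(v^3+2v^2+3v+2)$. Over $\F_{41}$, with $i=32$,
$$v^3+2v^2+3v+2+i=(v-11)^2(v+24).$$
Putting $v=it^2-24$ and $f=t(v-11)$, we obtain $T_{1/3}=f^2-1$. So the coprime proper triples $(T_0,T_{1/2},T_{1/3})$ and $(f-i,\ f+i,\ f^2-1)$ have the same last entry. Their degrees are $(2,4,6)$ and $(3,3,6)$.
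\end{example}

\begin{rem}\label{R.23}
{\tt The small characteristics}. In characteristic $3$ the cubic term of \eqref{E.M} disappears. In characteristic $2$ every $h_\gamma$ equals $1$, and $T_{q/d}$ is the Dickson polynomial of degree $d$ whatever $q$ is (this congruence is used in \cite{Y}). So unicity fails there even in one orbit. The prime $5$ is excluded in type II because the coefficient $10(-1)^m$ in Case C vanishes, and because the argument uses $d\geq7$. We know of no counterexample for it within an orbit.
\end{rem}
\end{small}

\end{document}
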